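\documentclass[aps,pra,twocolumn,amsfonts,amssymb,amsmath,floatfix,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\igo}{\xrightarrow{\rm IGO}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\head}[1]{\par\vspace{0.1in}{\bf #1}\par\vspace{0.1in}}
\newcommand{\gap}{\par\vspace{0.1in}}

\begin{document}
\title{Conversion of multimode Gaussian states under incoherent Gaussian operations: criteria, complexity and catalysis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A basic task in the resource theory of coherence is to decide which states can be reached from a given one by free operations. For Gaussian states and incoherent Gaussian operations, earlier criteria concern one mode, a family of pure two-mode states, or reversible conversions. We treat any number of modes. We give a necessary and sufficient condition for converting an arbitrary $m$-mode Gaussian state into an arbitrary pure $n$-mode Gaussian state. We give another for mixed states with equally many modes when the target has no thermal factor. Both conditions contain a finite search, and both decision problems are NP-complete. The unrestricted problem is complete for the existential theory of the reals, and every compact semialgebraic set is a slice of the set of states reachable from some Gaussian state. Exact catalysis is settled for all Gaussian inputs and targets: (1) An uncorrelated catalyst never helps, even if it is not Gaussian; (2) A correlated catalyst adds exactly one ability, that of replacing the input by a product of its marginals.
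\end{abstract}

\maketitle

\head{I. Introduction}

An experimenter can usually perform only some of the operations that quantum mechanics allows. A resource theory takes these operations as free and regards the states they cannot prepare as valuable \cite{Chi}. Entanglement is the standard example, with local operations and classical communication as the free operations \cite{Hor}.

Superposition in a fixed basis is treated in the same way by the resource theory of coherence \cite{Bau,Win,Str}. Its free operations order the states by convertibility, and one wants to describe this order. In finite dimensions, descriptions are known for pure states \cite{DBG} and for qubits \cite{CG,SRBE}. It is also known that a state of full rank cannot be turned exactly into a pure coherent state \cite{FL}.

In quantum optics the natural states and operations are Gaussian \cite{Weed}. Xu set up the corresponding theory of coherence and determined its free operations, the incoherent Gaussian operations (IGOs) \cite{Xu1,Xu2}. Du and Bai began the study of conversion under IGOs \cite{DB1}. They considered one-mode states and pure two-mode states in standard form, and they posed the problem of classifying pure and mixed conversions for $m\geq2$ modes. They later characterized multimode states that can be converted into each other in both directions \cite{DB2}. As far as we know, the one-way problem has remained open.

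There are related results for other classes of Gaussian operations. Pure bipartite states under Gaussian local operations were classified in \cite{Gie}, and general limits on Gaussian distillation were proved in \cite{Lami}. Covariant Gaussian operations are studied in \cite{KM,Hu}. In particular, Hu et al.\ \cite{Hu} found complete monotones for the second moment of one mode and showed that catalysts do not help in that setting. For Gaussian thermal operations, Yadin et al.\ \cite{Yad} characterized catalysis for one mode and gave necessary conditions for several modes.

This paper addresses the problem of \cite{DB1}. The new feature of several modes is that an IGO can merge many input modes into one output mode, so that convertibility is a system of coupled quadratic conditions. We show that the system reduces to linear algebra when the target is pure. We solve it for mixed targets when no merging can occur. In the remaining case we prove that it can encode any system of real polynomial equations. We also reduce catalytic conversion to ordinary conversion. When specialized to one mode, our criteria correct two statements of \cite{DB1}.

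Section II fixes the notation. Section III treats pure targets and purification, and section IV treats mixed targets. Section V determines the complexity of conversion, and section VI deals with catalysts. Section VII is a summary, and the appendix contains the proofs.

\head{II. Background and notation}

For $m$ modes put $\hat x_k=\hat a_k+\hat a_k^\dag$, $\hat p_k=-i(\hat a_k-\hat a_k^\dag)$ and $\hat R=(\hat x_1,\hat p_1,\dots,\hat x_m,\hat p_m)^t$. A state $\rho$ is determined by its characteristic function ${\mathcal X}_\rho(\xi)=\tr(\rho e^{i\xi^t\hat R})$. It is Gaussian, written $\rho(V,d)$, if
$${\mathcal X}_\rho(\xi)=\exp(-\tfrac12\xi^tV\xi+id^t\xi).$$
The first moment $d$ has blocks $d_k\in{\mathbb R}^2$, and the second moment $V$ has $2\times2$ blocks $V_{jk}$. A real symmetric $V$ is a second moment if and only if
$$V+i\Omega\geq0,\qquad\Omega=\bigoplus\begin{pmatrix}0&1\\-1&0\end{pmatrix}.$$
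This forces $V>0$, and it holds whenever $V\geq I$. The eigenvalues of $(V\Omega)^2$ are $-\nu_1^2,\dots,-\nu_m^2$, each taken twice, where $\nu_k\geq1$ are the symplectic eigenvalues. The state is pure if and only if all $\nu_k=1$, that is, $V\Omega V=\Omega$ \cite{Weed}.

Join two modes $j\neq k$ when $V_{jk}\neq0$. We call the connected components $J$ of this graph the {\it factors} of $\rho$, since $\rho=\otimes_J\rho(V_J,d_J)$. A one-mode factor is {\it thermal} if $V_J$ is scalar and $d_J=0$. It is a {\it Glauber factor} if $V_J=I_2$, in which case it is a state $|\alpha\rangle$ with $d_J=2({\rm Re}\,\alpha,{\rm Im}\,\alpha)^t$. The vacuum is of both kinds.

The incoherent Gaussian states are the products of thermal states \cite{Xu1}, and an IGO is a Gaussian channel that preserves this set. By \cite[Theorem 1]{Xu2}, the IGOs are exactly the channels
\begin{equation}\label{act}
{\mathcal X}_{\Phi(\rho)}(\xi)={\mathcal X}_\rho(T^t\xi)\,e^{-\xi^tN\xi/2}
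\end{equation}
whose matrices have the block form
\begin{equation}\label{form}
T_{jk}=\delta_{j,r(k)}\,t_kO_k,\qquad N=\oplus_j\,\omega_jI_2,
\end{equation}
and satisfy
\begin{equation}\label{cp}
\omega_j\geq|1-\kappa_j|,\qquad\kappa_j=\sum_{k:\,r(k)=j}t_k^2\det O_k.
\end{equation}
Here $r$ maps input modes to output modes, $t_k\in{\mathbb R}$, and $O_k$ is a $2\times2$ orthogonal matrix. Given (\ref{form}), condition (\ref{cp}) is equivalent to complete positivity,
\begin{equation}\label{cp2}
N+i\Omega-iT\Omega T^t\geq0.
\end{equation}
The moments transform as $d\mapsto Td$ and $V\mapsto TVT^t+N$.

We use (\ref{act})--(\ref{cp}) also for $m$ input modes and $n\neq m$ output modes, and write $\rho\igo\sigma$ if some IGO maps $\rho$ to $\sigma$. This class is closed under composition, and it includes discarding modes and appending thermal modes. So one can always return to $m=n$ by padding the smaller system with vacua.

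The {\it pattern} of $T$ is the pair $(r,\varepsilon)$ with $\varepsilon_k=\det O_k$. If $t_k=0$, then $r(k)$ and $\varepsilon_k$ may be chosen freely. There are $(2n)^m$ patterns. The matrices with a given pattern form a real vector space, because $t_kO_k$ runs through all matrices
\begin{equation}\label{block}
\begin{pmatrix}a&b\\-\varepsilon_kb&\varepsilon_ka\end{pmatrix},\qquad a,b\in{\mathbb R}.
\end{equation}
We call $E=\oplus_k\varepsilon_kI_2$ a {\it sign matrix}. Since $\Omega O_k=\varepsilon_kO_k\Omega$, we have
\begin{equation}\label{EK}
\Omega T=TE\Omega,\qquad TET^t=K:=\oplus_j\,\kappa_jI_2.
\end{equation}

\head{III. Conversion into pure Gaussian states of multimode continuous-variable systems}

Let $\rho(V,d)$ be any $m$-mode Gaussian state and let $\sigma(V',d')$ be a pure $n$-mode Gaussian state. Fix a pattern and a factor $J$ of $\sigma$. Write $T_J$ for the rows of $T$ that belong to $J$. As $T$ runs through the matrices with this pattern, the solutions $T_J$ of the linear equation
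\begin{equation}\label{lin}
T_JVE=V'_JT_J
\end{equation}
form a vector space ${\mathcal L}_J$. Give it the inner product
$$\langle X,X'\rangle=\tr(XVX'^t)/\tr V'_J.$$
Choose an orthonormal basis $X_1,\dots,X_q$ and let $Y_J$ be the matrix with columns $X_1d,\dots,X_qd$. Its Moore--Penrose inverse is denoted by $Y_J^+$. If $q=0$, the range and kernel of $Y_J$ are $\{0\}$ and $Y_J^+d'_J=0$.

\gap{\bf Theorem 3.1.} {\it For a Gaussian state $\rho(V,d)$ and a pure Gaussian state $\sigma(V',d')$, $\rho\igo\sigma$ if and only if there is a pattern such that every factor $J$ of $\sigma$ satisfies
$$d'_J\in\ran Y_J,\qquad\|Y_J^+d'_J\|\leq1,$$
with equality whenever $J$ is not a Glauber factor and $\ker Y_J=\{0\}$.}\gap

In words, the second moments must be linked by (\ref{lin}), and each first moment $d'_J$ must lie in or on an explicit ellipsoid.

As an example, take products of one-mode pure states. After phase rotations, $V_{kk}=\diag(\lambda_k,1/\lambda_k)$ and $V'_{jj}=\diag(\lambda'_j,1/\lambda'_j)$ with $\lambda_k,\lambda'_j\geq1$. For $t_k\neq0$ and $r(k)=j$, equation (\ref{lin}) reads $\varepsilon_kO_kV_{kk}O_k^t=V'_{jj}$. Hence $\varepsilon_k=1$ and $\lambda_k=\lambda'_j$, and $O_k=\pm I_2$ if $\lambda_k>1$. The squared norm in ${\mathcal L}_{\{j\}}$ is $\sum t_k^2$. So conversion is possible exactly when there are disjoint sets $S_j\subseteq\{k:\lambda_k=\lambda'_j\}$ with the following properties. If $\lambda'_j>1$, then $d'_j=\sum_{k\in S_j}t_kd_k$ for a real unit vector $(t_k)_{k\in S_j}$. If $\lambda'_j=1$, then
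\begin{equation}\label{cover}
\|d'_j\|^2\leq\sum_{k\in S_j}\|d_k\|^2.
\end{equation}

For one mode, (\ref{cover}) says that $|\alpha\rangle\igo|\beta\rangle$ if and only if $|\beta|\leq|\alpha|$. Theorem 3.1 of \cite{DB1} (we refer to the arXiv version) requires $|\beta|=|\alpha|$. It omits the attenuator $T=tI_2$, $N=(1-t^2)I_2$ with $0<t<1$, which is an IGO and maps $|\alpha\rangle$ to $|t\alpha\rangle$. Conversion between pure Gaussian states is therefore not always reversible.

The next theorem shows that this is the only exception when the number of nonvacuum modes is preserved. It also limits purification.

\gap{\bf Theorem 3.2.} {\it Let $\rho(V,d)$ be an $m$-mode Gaussian state and let $\sigma(V',d')$ be a pure $n$-mode Gaussian state with no vacuum factor.

(i) If $\rho\igo\sigma$, then at least $n$ symplectic eigenvalues of $V$ equal $1$, and for some sign matrix $E$ every eigenvalue of $V'$ is an eigenvalue of $VE$.

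(ii) If $m=n$, then $\rho\igo\sigma$ if and only if $\rho$ is pure and $\sigma$ arises from it by a permutation of modes, phase rotations and attenuation of Glauber factors.

(iii) Suppose that $\rho$ is pure, $d=0$, $d'=0$ and $V'=\diag(\lambda,1/\lambda)$ with $\lambda>1$. Then $\rho\igo\sigma$ if and only if $\lambda$ is an eigenvalue of $VE$ for some sign matrix $E$.}\gap

The case $m=n=1$ of (i) gives the no-go theorem for purification in \cite{DB1}. Applying (i) to $\rho^{\otimes l}$ has two further consequences.

(1) If exactly $p$ symplectic eigenvalues of $V$ equal $1$, then a pure state obtained from $l$ copies of $\rho$ has at most $lp$ nonvacuum modes.

(2) The eigenvalues of $V'$ lie in a finite set that does not depend on $l$. Thus even unlimited copies of a Gaussian state yield only finitely many degrees of pure squeezing.

\head{IV. Conversion of mixed Gaussian states of $m$-mode continuous-variable systems}

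Thermal factors of the target are free and can be deleted. Every remaining output mode needs a nonzero block of $T$, so at most $m$ such modes can be produced from $m$ input modes. This section treats the case of exactly $m$.

Let $\Lambda=\{0,\pm1,\dots,\pm m\}$ and $w_{\pm j}=e_{2j-1}\pm ie_{2j}$, where $e_1,\dots,e_{2m}$ is the standard basis. For $\rho(V,d)$ put $h_j=\frac12\tr V_{jj}$, and define a symmetric matrix $\Gamma$ indexed by $\Lambda$ as follows. Set $\Gamma_{00}=1$, and for $\mu,\nu\neq0$ set
$$\Gamma_{0\mu}=w_\mu^td,\qquad
\Gamma_{\mu\nu}=\begin{cases}w_\mu^tVw_\nu,&\nu\neq-\mu,\\0,&\nu=-\mu.\end{cases}$$
The pair $(\Gamma,h)$ determines $(V,d)$, and $\Gamma_{-\mu,-\nu}=\overline{\Gamma_{\mu\nu}}$. Mode $j$ is a thermal factor exactly when row $j$ of $\Gamma$ vanishes. Define $(\Gamma',h')$ from $\sigma(V',d')$ in the same way.

A {\it signed permutation} is a bijection $\pi$ of $\Lambda$ with $\pi(-\mu)=-\pi(\mu)$. For $h,h'\geq1$ put
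$$u_+(h,h')=\min\Big\{\frac{h'-1}{h-1},\frac{h'+1}{h+1}\Big\},$$
$$u_-(h,h')=\frac{h'-1}{h+1},$$
where the first ratio in $u_+$ is omitted if $h=1$. Given $\pi$, let $u_0=1$ and $u_j=u_{-j}=u_\pm(h_{|\pi(j)|},h'_j)$ for $j\geq1$, the sign being that of $\pi(j)$.

Let ${\mathcal G}$ be the graph on $\Lambda$, with loops allowed, that has an edge $\mu\nu$ whenever $\Gamma'_{\mu\nu}\neq0$. Under condition (a) below, each edge has a weight $g_{\mu\nu}=\Gamma'_{\mu\nu}/\Gamma_{\pi(\mu)\pi(\nu)}$. A walk $W=(\mu_0,\dots,\mu_l)$ then has the alternating product
$$g(W)=\frac{g_{\mu_0\mu_1}\,g_{\mu_2\mu_3}\cdots}{g_{\mu_1\mu_2}\,g_{\mu_3\mu_4}\cdots}.$$
We call $W$ even or odd according to its length $l$.

\gap{\bf Theorem 4.1.} {\it Let $\rho$ and $\sigma$ be $m$-mode Gaussian states, and suppose that $\sigma$ has no thermal factor. Then $\rho\igo\sigma$ if and only if there is a signed permutation $\pi$ such that, for all $\mu,\nu\in\Lambda$,

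(a) $\Gamma'_{\mu\nu}=0$ if and only if $\Gamma_{\pi(\mu)\pi(\nu)}=0$;

(b) $g(W)=1$ for every even closed walk $W$;

(c) $g(W)>0$ for every odd walk $W$ from $\mu$ to $-\mu$;

(d) $|g(W)|^2\leq u_\mu u_\nu$ for every odd walk $W$ from $\mu$ to $\nu$.

For a given $\pi$, these conditions can be tested on $O(m^3)$ walks of length $O(m)$.}\gap

Products around cycles, as in (b), are a classical test for diagonal equivalence of matrices \cite{SS}. Conditions (c) and (d) ensure that the scaling comes from a physical channel. The two ratios in $u_+$ also underlie the one-mode monotones of \cite{Hu}.

For one mode with $d,d'\neq0$, put $\gamma=\Gamma_{11}/\Gamma_{01}^2$ and $\gamma'=\Gamma'_{11}/\Gamma_{01}'^2$. Then $\rho\igo\sigma$ if and only if one of the following holds:
$$\begin{array}{ll}
\gamma'=\gamma,&\|d'\|^2/\|d\|^2\leq u_+(h_1,h'_1);\\[2pt]
\gamma'=\overline\gamma,&\|d'\|^2/\|d\|^2\leq u_-(h_1,h'_1).
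\end{array}$$
The phase of $\gamma$ records the angle between the displacement and the squeezing axis. This angle is missing from Theorem 3.3 of \cite{DB1}. For instance, $V=V'=\diag(2,3)$, $d=(1,0)^t$ and $d'=(0,1)^t$ satisfy the conditions given there. But $\gamma=-1$ and $\gamma'=1$, so no IGO performs this conversion.

For a two-mode example, take the squeezed thermal states with $d=0$, $V_{11}=aI_2$, $V_{22}=bI_2$ and $V_{12}=\diag(c,-c)$, $c\neq0$. Apart from the loop at $0$, the only edges are $\{1,2\}$ and $\{-1,-2\}$. Since $u_-\leq u_+$, the state $(a,b,c)$ converts into $(a',b',c')$ if and only if
$$\frac{c'^2}{c^2}\leq\max\{u_+(a,a')u_+(b,b'),\ u_+(b,a')u_+(a,b')\}.$$

\head{V. Complexity of conversion of Gaussian states}

It remains to consider mixed targets with fewer modes than the input. The next result is a universality theorem of the kind known from Mn\"ev's work on point configurations \cite{Mnev}. Let ${\mathbb B}^q$ be the closed unit ball of ${\mathbb R}^q$.

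\gap{\bf Theorem 5.1.} {\it Let $f:{\mathbb R}^q\to{\mathbb R}^s$ be a polynomial map of degree at most two. There are a cube $[-M,M]^s\supseteq f({\mathbb B}^q)$, a Gaussian state $\rho$ and Gaussian states $\sigma_y$, $y\in[-M,M]^s$, such that
$$\rho\igo\sigma_y\iff y\in f({\mathbb B}^q).$$
The first moment of $\sigma_y$ is fixed, and its second moment is an injective affine function of $y$. If $f$ has rational coefficients, these data are rational and computable in polynomial time.}\gap

It follows that every compact semialgebraic set ${\mathcal K}$ is an affine slice of the set of states reachable from some Gaussian state. Indeed, ${\mathcal K}$ is a finite union of sets $\{x:p_{a1}(x)\geq0,\dots,p_{al}(x)\geq0\}$ with polynomials $p_{ai}$ \cite[Theorem 2.7.2]{BCR}. So it is the projection of the compact zero set of $\prod_a\sum_i(p_{ai}(x)-v_i^2)^2$. New variables for intermediate products turn this equation into quadratic ones, and rescaling moves all solutions into the unit ball. Let $f$ list the original coordinates $x$ and then these quadratic polynomials. Then ${\mathcal K}=\{x:\rho\igo\sigma_{(x,0)}\}$.

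Recall that $\exists{\mathbb R}$ is the class of problems that reduce in polynomial time to the real solvability of Boolean combinations of polynomial equations and inequalities with integer coefficients. It contains NP \cite{SSt}.

\gap{\bf Theorem 5.2.} {\it For Gaussian states given by rational moments, deciding whether $\rho\igo\sigma$ is

(i) NP-complete for pure $\sigma$, and remains so if both states are products of Glauber states and $\sigma$ has two modes;

(ii) NP-complete in the setting of Theorem 4.1;

(iii) $\exists{\mathbb R}$-complete in general, even for $m=n$.}\gap

Unless ${\rm P}={\rm NP}$, the searches in Theorems 3.1 and 4.1 cannot be replaced by a polynomial-time test. Unless ${\rm NP}=\exists{\mathbb R}$, no criterion of the same type, namely a short discrete choice followed by a polynomial-time test, covers all Gaussian states.

\head{VI. Catalytic conversion of Gaussian states}

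Let $\tau$ be any state of finitely many modes. It need not be Gaussian or have finite energy. We call $\tau$ a {\it strict catalyst} from $\rho$ to $\sigma$ if some IGO maps $\rho\otimes\tau$ to $\sigma\otimes\tau$. We call it a {\it correlated catalyst} if some IGO maps $\rho\otimes\tau$ to a state with marginals $\sigma$ and $\tau$. For a set $P$ of modes, $\rho_P$ denotes the marginal of $\rho$ on $P$.

\gap{\bf Theorem 6.1.} {\it Let $\rho$ and $\sigma$ be Gaussian states with any numbers of modes.

(i) A strict catalyst from $\rho$ to $\sigma$ exists if and only if $\rho\igo\sigma$.

(ii) A correlated catalyst from $\rho$ to $\sigma$ exists if and only if there is a partition $P_0,\dots,P_q$ of the modes of $\rho$ such that
$$\rho_{P_0}\otimes\cdots\otimes\rho_{P_q}\igo\sigma.$$}

The proof feeds the catalyst output back into its input, as in the reduction of linear quantum networks \cite{GGY}. The catalyst built for (ii) is a shift register, in the spirit of \cite{Duan}.

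Correlated catalysts are thus useless when the input is a product of one-mode states. They are also useless for a pure target, since a pure marginal is uncorrelated. In general they do help. Take
$$V=\begin{pmatrix}2I_2&I_2\\I_2&2I_2\end{pmatrix},\quad V'=2I_4,\quad d=d'=(1,0,1,0)^t.$$
Here $\sigma$ is the product of the marginals of $\rho$, so a correlated catalyst exists. Without a catalyst the conversion is impossible, because condition (a) of Theorem 4.1 fails for every $\pi$.

\head{VII. Summary}

We have characterized conversion under IGOs from any Gaussian state into any pure Gaussian state, and between $m$-mode Gaussian states when the target has no thermal factor. Both problems are NP-complete. For the remaining mixed targets we give no explicit criterion. We have shown instead that the problem is $\exists{\mathbb R}$-complete and that slices of reachable sets include all compact semialgebraic sets. Strict catalysts never help, and correlated catalysts help only by erasing correlations between groups of input modes.

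All of these results concern exact conversion. It would be interesting to find the asymptotic conversion rates when a vanishing error is allowed, and to learn what changes if the catalyst is returned only approximately.

\head{Appendix: Proof of main results}

We use the following known results, from \cite{Karp} and \cite[Lemma 3.9]{Sch} respectively.

\gap{\bf Proposition 1.} {\it It is NP-complete to decide whether given positive integers with total $2S$ can be split into two parts of sum $S$. It is NP-complete to decide whether a given graph has a clique of a given size.}

\gap{\bf Proposition 2.} {\it It is $\exists{\mathbb R}$-complete to decide whether given rational polynomials of degree at most two have a common zero in the unit ball.}

\gap{\bf Proof of Theorem 3.1.} We first determine which matrices $T$ with a given pattern take $V$ to $V'$.

Step 1. Suppose that an IGO $(T,N)$ satisfies $TVT^t+N=V'$. Then
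$$V'+i\Omega=T(V+i\Omega)T^t+(N+i\Omega-iT\Omega T^t),$$
and both summands are positive semidefinite. Since $V'\Omega V'=\Omega$, we have $(V'+i\Omega)(I-i\Omega V')=0$. A null vector of a sum of positive semidefinite matrices is a null vector of each of them. As $V+i\Omega\geq0$, it follows that
$$(V+i\Omega)T^t(I-i\Omega V')=0.$$
The real part is $VT^t+\Omega T^t\Omega V'=0$. Transposing gives $TV=-V'\Omega T\Omega$, and $\Omega T\Omega=-TE$ by (\ref{EK}). Hence
\begin{equation}\label{inter}
TV=V'TE.
\end{equation}
Since $E^2=I$ and $V'=\oplus_JV'_J$, equation (\ref{inter}) says exactly that $T_J\in{\mathcal L}_J$ for all $J$.

Step 2. Let $T$ be any matrix with the given pattern that satisfies (\ref{inter}). By (\ref{EK}), $TVT^t=V'K$. The left side is symmetric, so $K$ commutes with $V'$. Thus $\kappa_j=\kappa_l$ whenever $V'_{jl}\neq0$, and $\kappa_j$ has a constant value $\kappa_J$ on each factor. Taking the trace over $J$ gives $\kappa_J=\langle T_J,T_J\rangle$. The only possible noise matrix is
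$$N=V'-TVT^t=\oplus_J(1-\kappa_J)V'_J.$$

Case (i) $J$ is a Glauber factor. Then its noise block is $(1-\kappa_J)I_2$, and (\ref{cp}) holds if and only if $\kappa_J\leq1$.

Case (ii) $J$ is not a Glauber factor. If $|J|\geq2$, then $V'_J$ has a nonzero off-diagonal block. If $|J|=1$, then $V'_J$ is not scalar, because it is pure and differs from $I_2$. In both cases the form (\ref{form}) of $N$ forces $\kappa_J=1$. Conversely, $\kappa_J=1$ gives a zero noise block, which satisfies (\ref{cp}).

Step 3. Different factors use disjoint block columns of $T$, so the matrices $T_J$ can be chosen independently. By Steps 1 and 2, an IGO with the given pattern maps $\rho$ to $\sigma$ if and only if each ${\mathcal L}_J$ contains some $T_J$ with $T_Jd=d'_J$ whose norm is at most $1$ in case (i) and equal to $1$ in case (ii).

Write $T_J=\sum_ix_iX_i$. Its norm is $\|x\|$, and $T_Jd=Y_Jx$. The equation $Y_Jx=d'_J$ is solvable if and only if $d'_J\in\ran Y_J$. The least norm of a solution is then $\|Y_J^+d'_J\|$. If $\ker Y_J\neq\{0\}$, every larger norm also occurs. Otherwise the solution is unique. This proves both directions.

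\gap{\bf Proof of Theorem 3.2.} (i) Let $(T,N)$ perform the conversion. For a Glauber factor, $T_Jd=d'_J\neq0$, so $\kappa_J=\langle T_J,T_J\rangle>0$. For the other factors $\kappa_J=1$. Hence $K=TET^t$ is invertible and $T$ has rank $2n$. By (\ref{inter}) and (\ref{EK}), $TV\Omega=V'\Omega T$, and so
$$T(V\Omega)^2=(V'\Omega)^2T=-T.$$
Thus $-1$ is an eigenvalue of $(V\Omega)^2$ of multiplicity at least $2n$. Also $T(VE)=V'T$. So if $y$ is a left eigenvector of $V'$, then $yT\neq0$ is a left eigenvector of $VE$ with the same eigenvalue.

(ii) ``$\Rightarrow$'' Now $T$ is invertible, so $r$ is a bijection. From $\kappa_{r(k)}=\varepsilon_kt_k^2>0$ we get $E=I$. Hence $T=K^{1/2}U$, where $U$ is a permutation of modes combined with phase rotations. Since $K$ commutes with $V'$, (\ref{inter}) gives $UVU^t=V'$, and $\rho$ is pure. Finally $d'=K^{1/2}Ud$, with $\kappa_J\leq1$ on Glauber factors and $\kappa_J=1$ elsewhere.

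``$\Leftarrow$'' All the listed operations are IGOs.

(iii) Necessity follows from (i). Conversely, let $y\neq0$ be a real row vector with $yVE=\lambda y$, and let $T$ have the rows $y$ and $yE\Omega$. Its blocks have the form (\ref{block}). From $yE=\lambda^{-1}yV$ and $V\Omega V=\Omega$ we obtain
$$(yE\Omega)VE=\lambda^{-1}y\Omega E=\lambda^{-1}yE\Omega.$$
So $T$ is a nonzero solution of (\ref{lin}). As $d=0$, the matrix $Y_J$ is zero and has a nontrivial kernel. Theorem 3.1 applies.

\gap{\bf Proof of Theorem 4.1.} A zero block row of $T$ produces a thermal factor. So in any conversion $r$ is a bijection and all $t_k\neq0$. By (\ref{block}), such matrices are exactly those given by
$$T^tw_j=\zeta_jw_{\pi(j)},\qquad j=1,\dots,m,$$
with a signed permutation $\pi$ and nonzero $\zeta_j\in{\mathbb C}$. Here $\pi(r(k))=\varepsilon_kk$ and $|\zeta_{r(k)}|=|t_k|$. Put
\begin{equation}\label{real}
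\zeta_0=1,\qquad\zeta_{-\mu}=\overline{\zeta_\mu}.
\end{equation}
The noise does not contribute to $\Gamma'$. So the IGO maps $\rho$ to $\sigma$ if and only if
\begin{equation}\label{scale}
\Gamma'_{\mu\nu}=\zeta_\mu\zeta_\nu\Gamma_{\pi(\mu)\pi(\nu)}
\end{equation}
for all $\mu,\nu$, and $\omega_j=h'_j-|\zeta_j|^2h_{|\pi(j)|}$ for all $j$. Condition (\ref{cp}) reads $\omega_j\geq|1-|\zeta_j|^2|$ if $\pi(j)>0$, and $\omega_j\geq1+|\zeta_j|^2$ if $\pi(j)<0$. These inequalities are equivalent to
\begin{equation}\label{bound}
|\zeta_\mu|^2\leq u_\mu\qquad(\mu\in\Lambda).
\end{equation}
It remains to show that (\ref{real})--(\ref{bound}) have a solution with nonzero entries exactly when (a)--(d) hold.

``$\Rightarrow$'' Equation (\ref{scale}) gives (a) and $g_{\mu\nu}=\zeta_\mu\zeta_\nu$. For a walk from $\mu$ to $\nu$, the product $g(W)$ telescopes to $\zeta_\mu/\zeta_\nu$ if $W$ is even and to $\zeta_\mu\zeta_\nu$ if $W$ is odd. This yields (b), (c) and (d).

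``$\Leftarrow$'' Every vertex of ${\mathcal G}$ lies on an edge, because $\sigma$ has no thermal factor and $0$ has a loop. In particular, (d) gives $u_\mu>0$. We construct $\zeta$ in three steps.

Step 1. Let $W$ and $W'$ be walks with the same initial and final vertices. Following $W$ and then $W'$ backwards gives a closed walk. Its product is $g(W)/g(W')$ if the parities agree and $g(W)g(W')$ if they differ. So by (b), $g(W)$ depends only on the ends and the parity of $W$.

In each component of ${\mathcal G}$ choose a root. If the component is bipartite, put $z=1$. Otherwise let $z^2$ be the product of an odd closed walk at the root. For a walk $W$ from the root to $\mu$, put $\zeta_\mu=g(W)/z$ if $W$ is odd and $\zeta_\mu=z/g(W)$ if $W$ is even. This is well defined by the previous paragraph. Extending a walk by one edge shows that $\zeta_\mu\zeta_\nu=g_{\mu\nu}$ on all edges. With (a), this is (\ref{scale}).

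Step 2. In a component that is not bipartite, there is an odd closed walk at each vertex $\mu$, and (d) gives $|\zeta_\mu|^4\leq u_\mu^2$. In a bipartite component with sides ${\mathcal A}$ and ${\mathcal B}$, (d) gives $|\zeta_\mu\zeta_\nu|^2\leq u_\mu u_\nu$ for all $\mu\in{\mathcal A}$ and $\nu\in{\mathcal B}$. Multiply $\zeta$ on ${\mathcal A}$ by $\min_{\mu\in{\mathcal A}}\sqrt{u_\mu}/|\zeta_\mu|$, and divide it on ${\mathcal B}$ by the same number. Then (\ref{scale}) and (\ref{bound}) both hold.

Step 3. Put $\varphi_\mu=\zeta_\mu/|\zeta_\mu|$ and $\eta_\mu=\varphi_\mu\varphi_{-\mu}$. The map $\mu\mapsto-\mu$ is an automorphism of ${\mathcal G}$, and $g_{-\mu,-\nu}=\overline{g_{\mu\nu}}$. Hence $\eta_\mu\eta_\nu=1$ on edges. We need numbers $\psi_\mu$ of modulus one with $\psi_\mu\psi_\nu=1$ on edges and $\psi_\mu\psi_{-\mu}=\eta_\mu$. Consider a component ${\mathcal C}$.

Case (i) ${\mathcal C}\neq-{\mathcal C}$. Take $\psi=\eta$ on one of these two components and $\psi=1$ on the other.

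Case (ii) ${\mathcal C}=-{\mathcal C}$, and it contains an odd walk from some $\mu$ to $-\mu$. By (c), $\eta_\mu=1$. So $\eta=1$ on ${\mathcal C}$, and we take $\psi=1$.

Case (iii) ${\mathcal C}=-{\mathcal C}$, and it contains no such walk. Then ${\mathcal C}$ is bipartite and $\mu\mapsto-\mu$ preserves each side. The function $\eta$ is a constant $e^{i\theta}$ on one side and $e^{-i\theta}$ on the other. Take $\psi=e^{\pm i\theta/2}$ accordingly.

Now set
$$\widetilde\zeta_\mu=|\zeta_\mu\zeta_{-\mu}|^{1/2}\varphi_\mu/\psi_\mu.$$
These numbers still satisfy (\ref{scale}) and (\ref{bound}), and $\widetilde\zeta_{-\mu}$ is the conjugate of $\widetilde\zeta_\mu$. The loop at $0$ gives $\widetilde\zeta_0=\pm1$. Changing all signs if necessary, we obtain (\ref{real}).

For the last assertion, fix a shortest walk for each pair of ends and each parity that occurs. Breadth-first search on pairs (vertex, parity) finds these walks, and their lengths are less than $4m+2$. Test whether each fixed walk, extended by any edge, has the same product as the fixed walk with the new ends and parity. By induction on the length, these $O(m^3)$ tests succeed if and only if $g(W)$ depends only on ends and parity, which is equivalent to (b). Then (c) and (d) need only be checked on the fixed walks.

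\gap{\bf Proof of Theorem 5.1.} Put $L=(q+1)^2\geq4$ and
$$v=\frac{(1,\dots,1)^t}{\sqrt L}\in{\mathbb R}^L,\quad c=\frac{4L^2-1}{4L^2+1},\quad b=\frac{4L}{4L^2+1}.$$
These are rational, $b^2+c^2=1$ and $c^2>1-L^{-2}$. Let
$$\Sigma=\{z\in{\mathbb R}^L:\|z\|=1,\ v^tz=c\}.$$
The reflection $H$ that exchanges $v$ and $e_L$ is rational. It maps $\Sigma$ onto the set of vectors $(b\widetilde x,c)$ with $\widetilde x$ a unit vector of ${\mathbb R}^{L-1}$. Let $x(z)$ consist of the first $q$ coordinates of $Hz/b$. Since $L-1>q$, we have $x(\Sigma)={\mathbb B}^q$.

In $f_i(x(z))$, multiply the linear part by $v^tz/c$ and the constant term by $(v^tz/c)^2$. This gives symmetric matrices $F_i$ with $z^tF_iz=f_i(x(z))$ on $\Sigma$. Let $M$ be $1$ plus the sum of the absolute values of all their entries, and put $\delta=1/(sML^2)$. Then $\|F_i\|\leq M$ and $f({\mathbb B}^q)\subseteq[-M,M]^s$.

The input has groups $B_0,\dots,B_s$ of $L$ modes each. Every mode of $B_j$ has first moment $(L^{-j},0)^t$ and second moment $\Delta=\diag(2,3)$. For $i\geq1$, the $\hat x\hat x$ entries of $V$ between $B_0$ and $B_i$ form the matrix $\delta I_L$, and the $\hat p\hat p$ entries form $\delta F_i$. There are no other correlations.

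The target $\sigma_y$ has modes $0,\dots,s$, with
$$d'_j=(c\sqrt L\,L^{-j},0)^t,\qquad V'_{jj}=\Delta,$$
$$V'_{0i}=V'_{i0}=\delta\diag(1,y_i)\qquad(i\geq1),$$
and no other correlations. The off-diagonal parts of $V$ and $V'$ have norm at most $\delta sM=L^{-2}$. So both matrices are at least $(2-L^{-2})I$, and they are second moments.

``$\Leftarrow$'' Let $y=f(x(z))$ with $z\in\Sigma$. Send $B_j$ to output $j$ with the blocks $z_1I_2,\dots,z_LI_2$, and take $N=0$. Then $\kappa_j=1$, so this is an IGO. Its output is $\sigma_y$.

``$\Rightarrow$'' Let $(T,N)$ map $\rho$ to $\sigma_y$. Put $S_j=r^{-1}(j)$ and $\theta_j=\sum_{k\in S_j}t_k^2$. We first show that $S_j=B_j$. From $V\geq(2-L^{-2})I$ and $V'_{jj}=\Delta$ we get $(2-L^{-2})\theta_j\leq2$. The Cauchy--Schwarz inequality gives $\|d'_j\|^2\leq\theta_j\sum_{k\in S_j}\|d_k\|^2$. Therefore
\begin{equation}\label{mass}
L^{2j}\sum_{k\in S_j}\|d_k\|^2\geq Lc^2\Big(1-\frac1{2L^2}\Big)>L-\frac{3}{2L}.
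\end{equation}
Suppose inductively that $B_i\subseteq S_i$ for all $i<j$. If $S_j$ missed a mode of $B_j$, the left side of (\ref{mass}) would be at most
$$L-1+L\sum_{l\geq1}L^{-2l}=L-1+\frac L{L^2-1}<L-\frac12.$$
This contradicts (\ref{mass}), since $L\geq4$. So $B_j\subseteq S_j$ for all $j$. Both families partition the input modes, and hence $S_j=B_j$.

The modes within $B_j$ are uncorrelated, so
$$\sum_{k\in B_j}t_k^2O_k\Delta O_k^t+\omega_jI_2=\Delta.$$
The two diagonal entries give $2\theta_j+\omega_j\leq2$ and $3\theta_j+\omega_j\geq3$. Subtracting shows $\theta_j\geq1$, and then $\theta_j=1$ and $\omega_j=0$. Equality in the first inequality forces $O_k$ to be diagonal whenever $t_k\neq0$. By (\ref{cp}), $\kappa_j=1=\theta_j$, so these $O_k$ have determinant one and equal $\pm I_2$.

Thus the blocks of $T$ on $B_j$ are $z^{(j)}_1I_2,\dots,z^{(j)}_LI_2$ for a real unit vector $z^{(j)}$. The $\hat x\hat x$ entry of $V'_{0i}$ gives $z^{(0)t}z^{(i)}=1$, so all $z^{(j)}$ equal one vector $z$. The first moments give $v^tz=c$, that is, $z\in\Sigma$. The $\hat p\hat p$ entry of $V'_{0i}$ gives $y_i=z^tF_iz=f_i(x(z))$. Hence $y\in f({\mathbb B}^q)$.

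\gap{\bf Proof of Theorem 5.2.} (i) The pattern is a certificate. Gaussian elimination gives a rational basis $X_i$ of ${\mathcal L}_J$. Let $Q$ be its Gram matrix and let $Y$ have the columns $X_id$. Then $Y$ has the same range and nullity as $Y_J$. When $d'_J$ lies in this range,
$$\|Y_J^+d'_J\|^2=\min\{x^tQx:Yx=d'_J\}.$$
This minimum is found from a rational linear system. So the conditions of Theorem 3.1 can be checked exactly in polynomial time.

For hardness, take positive integers $s_1,\dots,s_m$ with even total $2S$. By bisection, find rationals $\alpha_k$ and $\beta$ with
$$s_k\leq\alpha_k^2\leq s_k+\frac1{4m},\qquad S-\frac12\leq\beta^2\leq S.$$
A set of indices satisfies $\sum\alpha_k^2\geq\beta^2$ if and only if it satisfies $\sum s_k\geq S$. By (\ref{cover}), $\otimes_k|\alpha_k\rangle\igo|\beta\rangle\otimes|\beta\rangle$ if and only if the integers split into two parts of sum $S$. Now apply Proposition 1.

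(ii) By Theorem 4.1, the signed permutation is a certificate. For hardness, let $H$ be a graph on $l\geq4$ vertices. Take one mode for each vertex and each edge of the complete graph on these vertices. Let $A$ be the adjacency matrix of the incidence graph, which joins every edge to its two ends. Then $\|A\|\leq l-1$. For a graph $F$ on the same vertices, let $\Pi_F$ be the diagonal projection onto its edges. Let $\rho_F$ have second moment
$$(lI+A+\Pi_F)\otimes I_2\geq I$$
and first moment $(1,0)^t$ in every mode. It has no thermal factor.

Suppose that $\rho_F\igo\rho_H$. Then $r$ is a bijection, and the first moments force $|t_k|=1$. The off-diagonal blocks show that $r$ is an automorphism of the incidence graph. Vertices have degree $l-1>2$ there and edges have degree $2$, so $r$ is induced by a permutation of the vertices. Since $\omega_j\geq0$, the diagonal blocks show that it sends edges of $F$ to edges of $H$. Conversely, any such permutation performs the conversion, with noise $\omega_j\in\{0,1\}$. Taking for $F$ a clique together with isolated vertices, we conclude by Proposition 1.

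(iii) The form (\ref{form}) says that each $T_{jk}T_{jk}^t$ is scalar and that each block column has at most one nonzero block. Also $\kappa_j=\sum_k\det T_{jk}$. So convertibility is the solvability of a polynomial system of polynomial size in the entries of $T$ and the $\omega_j$, and it lies in $\exists{\mathbb R}$. Hardness follows from Proposition 2 and Theorem 5.1 with $y=0$. Padding the target with vacua makes $m=n$.

\gap{\bf Proof of Theorem 6.1.} ``$\Rightarrow$'' Let $(T,N)$ be an IGO with a catalyst $\tau$ of either kind, and write $\rho=\rho(V,d)$ and $\sigma=\sigma(V',d')$. We identify the input and output modes of the catalyst, so that $r$ can be iterated on them.

Call a catalyst mode live if some iterate of $r$ takes it to an output mode of the system. The map $r$ sends the other catalyst modes among themselves. Hence they do not affect the joint output of the system and the live modes. Tracing them out leaves an IGO and a catalyst of the same kind. So we may assume that all catalyst modes are live. If none is left, then $\rho\igo\sigma$ and we are done. Otherwise write, with the system first,
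$$T=\begin{pmatrix}A&B\\C&D\end{pmatrix},\qquad N=N_1\oplus N_2.$$
Since $r$ has no cycle in the catalyst, $D$ is nilpotent.

By (\ref{act}), the return of the catalyst means that
$${\mathcal X}_\tau(\xi)={\mathcal X}_\rho(C^t\xi)\,{\mathcal X}_\tau(D^t\xi)\,e^{-\xi^tN_2\xi/2}.$$
Iterating this identity until the power of $D$ vanishes shows that $\tau$ is Gaussian. Call its first moment $e$. Its second moment is the finite sum
\begin{equation}\label{cat}
Z=\sum_{l\geq0}D^l(CVC^t+N_2)(D^l)^t.
\end{equation}

Define
$$G=\sum_{l\geq0}BD^l,\quad\widehat T=A+GC,\quad\widehat N=N_1+GN_2G^t.$$
Under $r$, every input mode follows a single path to a system output. So each block column of $G$ and of $\widehat T$ has at most one nonzero block, the product of the blocks $t_kO_k$ along this path. Hence $(\widehat T,\widehat N)$ has the form (\ref{form}). For the same reason, the matrices $BD^l$ occupy pairwise disjoint sets of block columns. So do the summands $T_0=A$ and $T_l=BD^{l-1}C$ $(l\geq1)$ of $\widehat T$.

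Let $F$ be the block row $(I,\ G)$. Since $B+GD=G$, we have $FT=(\widehat T,\ G)$. The terms $G\Omega G^t$ therefore cancel in
$$F(N+i\Omega-iT\Omega T^t)F^t=\widehat N+i\Omega-i\widehat T\Omega\widehat T^t.$$
By (\ref{cp2}), $(\widehat T,\widehat N)$ is an IGO. Applying $F$ to $d'\oplus e=T(d\oplus e)$ gives $d'=\widehat Td$.

Case (i) The catalyst is strict. Then
$$V'\oplus Z=T(V\oplus Z)T^t+N.$$
Multiply by $F$ on the left and by $F^t$ on the right, and cancel $GZG^t$. This gives $V'=\widehat TV\widehat T^t+\widehat N$, so $\rho\igo\sigma$.

Case (ii) The catalyst is correlated. The system marginal gives $V'=AVA^t+BZB^t+N_1$. Insert (\ref{cat}). Since $N_2$ is block diagonal and the $BD^l$ occupy disjoint block columns, we obtain
$$V'=\sum_{l\geq0}T_lVT_l^t+\widehat N.$$
Partition the system input modes into sets $P_l$ such that $T_l$ vanishes outside the block columns of $P_l$. Let $\widetilde V$ arise from $V$ by setting all blocks between different sets to zero. Then the sum above equals $\widehat T\widetilde V\widehat T^t$. The state $\otimes_l\rho_{P_l}$ has moments $(\widetilde V,d)$, so $(\widehat T,\widehat N)$ maps it to $\sigma$.

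``$\Leftarrow$'' For (i), leave any catalyst untouched. For (ii), take independent registers $0,\dots,q$, where register $l$ is in the state $\rho_{P_l\cup\cdots\cup P_q}$. Register $0$ is the input, and the others form the catalyst. For each $l$, send the modes $P_l$ of register $l$ to the system output, and send its remaining modes to register $l+1$. This permutation of modes is an IGO. By independence, the catalyst has the same joint state as before, and the system is in the state $\otimes_l\rho_{P_l}$. Applying the given IGO to the system completes the conversion.

\end{document}
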